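\documentclass[12pt,a4paper]{article}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}.\ }{\hfill$\lozenge$\par\vspace{11pt}}
\setlist[enumerate]{label=(\roman*),itemsep=1pt,topsep=3pt}

\title{On the minimum number of arcs in $3$-dicritical oriented graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is $3$-dicritical if its vertices cannot be split into two acyclic sets, while those of each proper subdigraph can. Aboulker, Bellitto, Havet and Rambaud proved that a $3$-dicritical oriented graph on $n$ vertices has at least $\frac{7n+2}{3}$ arcs. We give a short, self-contained proof of this theorem and of its extension to digraphs with digons. We measure the digons by a vertex cover instead of a matching. One contraction argument then replaces the analysis of forbidden configurations in the original proof.
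\end{abstract}

\section{Introduction}

We write $n(G)$ for the number of vertices of a graph or digraph $G$, and $m(G)$ for its number of edges or arcs. A graph is {\bf $k$-critical} if it has chromatic number $k$ and all its proper subgraphs can be coloured with fewer colours. The question of how sparse such a graph can be goes back to Dirac. Kostochka and Yancey~\cite{KY} showed that $m(G)\geq \frac{(k+1)(k-2)n(G)-k(k-3)}{2k-2}$ for every $k$-critical graph $G$ with $k\geq 4$, and gave a short proof for $k=4$ in~\cite{KY4}. Their technique is known as the potential method.

\medskip

Neumann-Lara~\cite{NL} extended colouring to digraphs. A {\bf $k$-dicolouring} assigns one of $k$ colours to each vertex so that no directed cycle is monochromatic. A digraph is {\bf $k$-dicritical} if it has no $(k-1)$-dicolouring but each of its proper subdigraphs has one. A {\bf digon} consists of two opposite arcs, and an {\bf oriented graph} is a digraph without digons. Replacing all edges of a graph by digons gives a {\bf bidirected} graph.

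Let $d_k(n)$ and $o_k(n)$ be the least number of arcs of a $k$-dicritical digraph and of a $k$-dicritical oriented graph of order $n$, respectively. We have $d_3(n)\geq 2n$, and bidirected odd cycles attain this bound. Forbidding digons is expected to increase the density.

\begin{conjecture}[Kostochka and Stiebitz~\cite{KS}]\label{conj:KS}
For each $k\geq 3$ there is a constant $c>1$ such that $o_k(n)>c\, d_k(n)$ for all large $n$.
\end{conjecture}

Aboulker, Bellitto, Havet and Rambaud~\cite{ABHR} settled the case $k=3$ with the theorem below, and also showed that $o_3(n)\leq\lceil 5n/2\rceil$ for $n\geq 12$. The case $k=4$ was later proved by Havet, Picasarri-Arrieta and Rambaud~\cite{HPR}. See~\cite{AV} for lower bounds on $d_k(n)$.

\begin{theorem}[\cite{ABHR}]\label{thm:oriented}
Every $3$-dicritical oriented graph $D$ satisfies $m(D)\geq \frac{7n(D)+2}{3}$.
\end{theorem}

They derived it from a statement about all $3$-dicritical digraphs. An {\bf odd $3$-wheel} consists of a directed $3$-cycle, a further vertex called the {\bf centre}, and three bidirected paths of odd length, the {\bf spikes}, which join the centre to the three vertices of the cycle and share only the centre. We call bidirected odd cycles and odd $3$-wheels {\bf exceptional}. Let $\pi(D)$ be the largest number of vertex-disjoint digons in $D$.

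\begin{theorem}[\cite{ABHR}]\label{thm:matching}
For a $3$-dicritical digraph $D$, the quantity $7n(D)-3m(D)-2\pi(D)$ equals $1$ for a bidirected odd cycle, equals $-1$ for an odd $3$-wheel, and is at most $-2$ in all other cases.
\end{theorem}

\subsection*{Our results}

We give a short proof of both theorems. The induction is carried out on the following reformulation.

\begin{definition}
A {\bf cover} of a digraph $D$ is a set $X$ of vertices that contains an end of every digon. The vertices of $X$ are {\bf marked}. The {\bf potential} of a subdigraph $H$ of $D$ is
\[
\rho_X(H)=7n(H)-3m(H)-2|X\cap V(H)|.
\]
\end{definition}

\begin{theorem}\label{thm:cover}
Let $X$ be a cover of a $3$-dicritical digraph $D$. If $D$ is not exceptional, then $\rho_X(D)\leq -2$.
\end{theorem}

Theorem~\ref{thm:oriented} is the case $X=\emptyset$. Theorem~\ref{thm:matching} follows by K\H{o}nig's theorem, as explained at the end of Section~\ref{sec:digraphs}. No other earlier result is used without proof.

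The outline of the proof comes from~\cite{ABHR}, which builds on~\cite{KY4,KS}: bound the potential of proper subdigraphs, study the so-called chelou arcs, discharge, and finally exhibit a dicolouring. Our Claims~\ref{cl:gap}--\ref{cl:chelou} adapt Claims 1, 2, 5 and 13 of~\cite{ABHR}, and our locks are essentially its A- and B-configurations. Giving different weights to different vertices is also a known device in the potential method, see for example~\cite{CY}. The simplification has three sources.

\begin{itemize}
\item With a cover, the potential is a sum of terms attached to vertices and arcs. It behaves additively under contraction, and no matching has to be tracked.
\item One contraction shows that at least six arcs join a lock to the rest of the digraph (Claim~\ref{cl:lock}). Together with a count, this replaces the five families of forbidden subdigraphs in~\cite{ABHR} (purses, handcuffs, baskets, bags and turtles) and the case analyses that eliminate A- and B-configurations.
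\item The discharging never needs a simple arc to give anything to a vertex that lies in a digon. So we do not have to determine the structure around the digons beforehand, and a single dicolouring ends the proof.
\end{itemize}

The resulting proof has eight claims instead of twenty-seven, and it does not use the Gallai-type theorem of~\cite{BBSS}. Sections~\ref{sec:notations} to~\ref{sec:digraphs} contain preliminaries, and Theorem~\ref{thm:cover} is proved in Section~\ref{sec:proof}.

\section{Notations}\label{sec:notations}

Digraphs are finite and have no loops or parallel arcs. From now on, {\bf dicolouring} means $2$-dicolouring, a digraph is {\bf colourable} if it has one, and a {\bf dicycle} is a directed cycle. A path is even or odd according to its length, which may be $0$.

The digon between $u$ and $v$ is written $[u,v]$, and an arc that lies in no digon is {\bf simple}. For a digraph $D$ with arc set $A(D)$, we use the following notation.
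\begin{itemize}
\item $t(v)$ and $s(v)$ are the numbers of digons and of simple arcs at a vertex $v$. Its degree is $d(v)=d^+(v)+d^-(v)=2t(v)+s(v)$. The vertex $v$ is {\bf plain} if $t(v)=0$.
\item $B(D)$ is the graph on $V(D)$ whose edges are the digons of $D$.
\item $D[R]$ is the subdigraph induced by $R\cap V(D)$, and $\partial(R)$ is the number of arcs with exactly one end in $R$.
\item $D-R$ and $D\setminus e$ arise by deleting a vertex set $R$ and an arc $e$, respectively.
\item The {\bf converse} of $D$ arises by reversing all arcs.
\end{itemize}

\section{Properties of \texorpdfstring{$3$}{3}-dicritical digraphs}

The first item below is due to Neumann-Lara~\cite{NL}, and the other two appear in~\cite{ABHR}.

\begin{lemma}\label{lem:basic}
Let $D$ be a $3$-dicritical digraph.
\begin{enumerate}
\item Every vertex has in-degree and out-degree at least $2$.
\item No vertex $v$ has $s(v)=1$.
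\item $B(D)$ is a forest, unless $D$ is a bidirected odd cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $v$ has at most one out-neighbour, a dicolouring of $D-v$ extends to $D$ by giving $v$ a colour that no out-neighbour has. In-neighbours are treated in the same way.

(ii) Let $e$ be a simple arc at $v$. Under a dicolouring of $D\setminus e$, some dicycle of $D$ through $e$ is monochromatic. No digon is monochromatic, so both arcs of this dicycle at $v$ are simple.

(iii) Let $C$ be a bidirected cycle in $D$. If $C$ is odd, it is not colourable, so $D=C$. Otherwise, let $e$ be an arc of $C$. Its ends are joined by an odd bidirected path in $D\setminus e$, so every dicolouring of $D\setminus e$ is one of $D$, which is impossible.
\end{proof}

\section{Properties of some digraphs}\label{sec:digraphs}

A {\bf near-cycle} is a bidirected odd cycle with one arc removed. Equivalently, it is an even bidirected path of positive length together with one arc between its ends.

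\begin{lemma}\label{lem:exc}
Let $X$ be a cover of an exceptional digraph $H$.
\begin{enumerate}
\item $\rho_X(H)\leq -1$. The inequality is strict if $H$ is an odd $3$-wheel in which some digon has two marked ends.
\item $H\setminus e$ contains a near-cycle for every arc $e$. If $H$ is an odd $3$-wheel, so does $H-v$ for every vertex $v$ other than the centre.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $n=n(H)$. For a bidirected odd cycle, $m(H)=2n$ and $2|X|\geq n+1$. For an odd $3$-wheel, $m(H)=2n+1$, and $B(H)$ is a tree with one vertex of degree $3$ and all others of degree at most $2$. If $c$ digons have two marked ends, then $n-1+c=\sum_{v\in X}t(v)\leq 2|X|+1$. Hence $\rho_X(H)=n-3-2|X|\leq -1-c$.

(ii) This is clear for cycles. In a wheel, any two spikes form a near-cycle with an arc of the $3$-cycle. A vertex other than the centre lies on only one spike, and every arc has such a vertex as an end.
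\end{proof}

Let $z$ be a vertex of an exceptional digraph $H$, taken to be the centre if $H$ is a wheel. Call its two or three neighbours $y_i$ the {\bf terminals}. Add a new vertex $y$ and the arc $zy$, and replace each arc $zy_i$ by $yy_i$. The result is a {\bf lock} with {\bf base} $zy$ and {\bf interior} $I=V(H)\setminus\{z\}$. There are two types, shown in Figure~\ref{fig:locks}.
\begin{itemize}
\item {\bf Type A}: $H$ is a cycle, and $I$ induces an odd bidirected path between the two terminals.
\item {\bf Type B}: $H$ is a wheel, and $I$ induces a directed $3$-cycle with three disjoint even bidirected paths leading from its vertices to the terminals.
\end{itemize}
In both types, every dicolouring of the interior uses both colours on the terminals. The converse of a lock is a lock with the same interior.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,minimum size=17pt,inner sep=0pt},a/.style={->,thick},g/.style={<->,very thick}]
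\node[v] (y) at (0,0) {$y$};
\node[v] (z) at (0,1.4) {$z$};
\node[v] (p) at (1.7,0) {$y_1$};
\node[v] (q) at (1.7,1.4) {$y_2$};
\node[v] (p2) at (3.1,0) {};
\node[v] (q2) at (3.1,1.4) {};
\draw[a] (z)--(y); \draw[a] (y)--(p); \draw[a] (y)--(q);
\draw[a] (p)--(z); \draw[a] (q)--(z);
\draw[g] (p)--(p2); \draw[g] (p2)--(q2); \draw[g] (q2)--(q);
\begin{scope}[xshift=6cm]
\node[v] (Y) at (0,0) {$y$};
\node[v] (Z) at (0,1.4) {$z$};
\node[v] (A) at (2,-0.2) {$y_1$};
\node[v] (B) at (3.1,0.7) {$y_2$};
\node[v] (C) at (2,1.6) {$y_3$};
\draw[a] (Z)--(Y);
\draw[a] (Y)--(A); \draw[a] (Y)--(B); \draw[a] (Y)--(C);
\draw[a] (A)--(Z); \draw[a] (B)--(Z); \draw[a] (C)--(Z);
\draw[a] (A)--(B); \draw[a] (B)--(C); \draw[a] (C)--(A);
\end{scope}
\end{tikzpicture}
\caption{A lock of type A, and a lock of type B whose three paths have length $0$. Two-headed arrows are digons.}\label{fig:locks}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:matching} from Theorem~\ref{thm:cover}]
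A bidirected odd cycle of order $n$ has $m=2n$ and $\pi=\frac{n-1}{2}$, and an odd $3$-wheel has $m=2n+1$ and $\pi=\frac{n-2}{2}$. This gives the two stated values. In any other case $B(D)$ is a forest. K\H{o}nig's theorem says that in a bipartite graph a minimum vertex cover and a maximum matching have the same size. So $D$ has a cover of size $\pi(D)$, to which we apply Theorem~\ref{thm:cover}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cover}}\label{sec:proof}

Suppose the theorem is false. Choose a counterexample $(D,X)$ with $n(D)$ minimum and, subject to this, $|X|$ minimum. Write $V=V(D)$, $\rho=\rho_X$, and $\rho(R)=\rho(D[R])$ for $R\subseteq V$. Thus $\rho(D)\geq -1$, plain vertices are unmarked, and $B(D)$ is a forest. The converse of $D$ is also such a counterexample, so every claim below has a {\bf dual} with all arcs reversed.

\subsection{Some properties of the potential function}

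A digraph that is not colourable contains a $3$-dicritical subdigraph. By the choice of $D$ and Lemma~\ref{lem:exc}~(i), we have the following.

\begin{itemize}
\item[($\star$)] If $H$ is $3$-dicritical, $n(H)<n(D)$, and $X'$ is a cover of $H$, then $\rho_{X'}(H)\leq -1$. Equality is possible only if $H$ is exceptional.
\end{itemize}

We shall twice modify $D$ inside a set $R\subseteq V$ as follows. We may delete some vertices of $R$. We merge the others in groups, obtaining a set $S$ of vertices, and discard loops and parallel arcs. We may then add arcs inside $S$. Let $D'$ be the resulting digraph, and let $X'$ be a cover of $D'$ with $X'\setminus S=X\setminus R$.

The {\bf lift} $H^*$ of a subdigraph $H$ of $D'$ is the subdigraph of $D$ formed by $D[R]$, the vertices of $V(H)\setminus S$, and one preimage of each arc of $H$ that does not lie inside $S$. Counting vertices, marks and arcs gives
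\begin{equation}\label{eq:lift}
\rho(H^*)=\rho(R)+\rho_{X'}(H)-\rho_{X'}(H[S]).
\end{equation}

\subsection{Properties of a minimal counterexample}

\begin{claim}\label{cl:gap}
Every non-empty set $R\subsetneq V$ has $\rho(R)\geq 4$. If $\rho(R)=4$ and $|R|\geq 3$, then $D-R$ is an even bidirected path, with ends $v_1,v_2$ say (possibly equal), and $\partial(R)=4$. More precisely, $D[R]$ has a dicolouring with classes $R_1,R_2$ such that, for $i=1,2$, one of these four arcs goes from $R_i$ to $v_i$ and one goes from $v_i$ to $R_i$.
\end{claim}

\begin{proofclaim}
The bound is clear if $|R|\leq 2$. For $|R|\geq 3$ we use induction on $|V\setminus R|$. Take a dicolouring of $D[R]$ with non-empty classes $R_1,R_2$. Form $D'$ by merging each $R_i$ into a vertex $r_i$ and adding the digon $[r_1,r_2]$. Put $S=\{r_1,r_2\}$ and $X'=(X\setminus R)\cup S$.

Given a dicolouring of $D'$, give each $R_i$ the colour of $r_i$. A monochromatic dicycle of $D$ would meet at most one $R_i$ and would not lie inside it, so it would yield a monochromatic dicycle of $D'$. Hence $D'$ is not colourable. Let $H$ be a $3$-dicritical subdigraph of $D'$.

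Since $D'-S$ and $D'[S]$ are colourable, $H$ has vertices both in and outside $S$. So $\rho_{X'}(H[S])\geq 4$, with equality only if $H$ contains $[r_1,r_2]$. By~\eqref{eq:lift} and ($\star$), we get $\rho(H^*)\leq\rho(R)-5$. As $V(H^*)\supsetneq R$, the induction hypothesis and $\rho(D)\geq -1$ show that $\rho(H^*)\geq -1$, with equality only if $H^*=D$. Hence $\rho(R)\geq 4$.

If $\rho(R)=4$, then $H^*=D$, $\rho_{X'}(H)=-1$, and $H$ contains the digon $[r_1,r_2]$, whose ends are both marked. By ($\star$) and Lemma~\ref{lem:exc}~(i), $H$ is a bidirected odd cycle. Its lift has the stated form.
\end{proofclaim}

Consequently, every subdigraph of $D$ other than $D$ itself has potential greater than $-1$, and a non-empty one that is not spanning has potential at least $4$.

\begin{claim}\label{cl:near}
$D$ contains no near-cycle.
\end{claim}

\begin{proofclaim}
Suppose that $D$ contains a near-cycle $N$, made of a bidirected path of length $2k$ from $a$ to $b$ and the arc $ba$. At least $k$ vertices of $N$ are marked, so
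\[
\rho(N)\leq 7(2k+1)-3(4k+1)-2k=4.
\]
By Lemma~\ref{lem:basic}~(i), some arc outside $N$ leaves $a$, and some arc outside $N$ enters $b$.

If $N$ is spanning, then $D$ has at most one arc outside $N$, because $\rho(D)\geq -1$. This arc must be $ab$, so $D$ is a bidirected odd cycle, a contradiction.

Otherwise $R=V(N)$ has potential $4$ and induces $N$, so Claim~\ref{cl:gap} describes the rest of $D$. The vertices $a$ and $b$ have the same colour, say $a,b\in R_1$. Then the four arcs counted by $\partial(R)$ are $av_1$, $v_1b$, $pv_2$ and $v_2q$, where $p,q\in R_2$. If $p\neq q$, then $s(p)=1$, against Lemma~\ref{lem:basic}~(ii). So $p=q$, and $D$ is an odd $3$-wheel with centre $p$ and $3$-cycle $(a,v_1,b,a)$, a contradiction.
\end{proofclaim}

\begin{claim}\label{cl:leaf}
If $t(v)=1$, then $s(v)\geq 3$.
\end{claim}

\begin{proofclaim}
If not, then by Lemma~\ref{lem:basic}~(i) the arcs at $v$ are a digon $[u,v]$ and two simple arcs $av$ and $vb$, with $a\neq b$. Let $D'$ be $D-v$ with the arc $ab$ added. A dicolouring of $D'$ would extend to $D$ by colouring $v$ differently from $u$: a monochromatic dicycle through $v$ would use $av$ and $vb$, and could be shortened using $ab$.

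So $D'$ has a $3$-dicritical subdigraph $H$, which must contain $ab$. As $H\setminus ab$ lies in $D$, Claim~\ref{cl:near} and Lemma~\ref{lem:exc}~(ii) show that $H$ is not exceptional. Applying ($\star$) to the cover $X\cup\{a\}$ gives $\rho(H\setminus ab)\leq -2+2+3=3$. This contradicts Claim~\ref{cl:gap}, since $v\notin V(H)$.
\end{proofclaim}

Let $v$ be a plain vertex of degree at most $5$. If $d^+(v)=2$, we call $v$ a {\bf light} end of the two arcs leaving it. If $d^-(v)=2$, we call it a light end of the two arcs entering it. No other ends of arcs are light. Thus a plain vertex of degree $4$ is a light end of all its arcs, and a plain vertex of degree $5$ is a light end of exactly two.

A simple arc with no light end is {\bf heavy}. An arc with two light ends is {\bf chelou}; the word is borrowed from~\cite{ABHR}, where it has a slightly wider meaning. A vertex is {\bf solitary} if it has degree $4$ and is incident with exactly one chelou arc.

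A {\bf lock of $D$} is an induced subdigraph that is a lock, has potential $5$, and whose base has two unmarked ends. Let $xy$ be a chelou arc. We say that $y$ is {\bf locked} for $xy$ if the other arc entering $y$ is the base of a lock of $D$. Dually, $x$ is locked for $xy$ if the other arc leaving $x$ is the base of a lock of $D$.

\begin{claim}\label{cl:chelou}
Let $xy$ be a chelou arc, and let $z$ be the other in-neighbour of $y$.
\begin{enumerate}
\item There is a dicycle $(z,y,u,z)$ in which $uz$ is simple.
\item If $y$ is not locked for $xy$, then $x$ is solitary.
\end{enumerate}
\end{claim}

\begin{proofclaim}
Let $x'$ be the other out-neighbour of $x$. Form $D'$ from $D-\{x,y\}$ by adding the arc $zu$ for every out-neighbour $u$ of $y$. As $y$ is plain, $u\notin\{x,z\}$. Call an arc of $D'$ {\bf new} if it is not in $D$.

Suppose $D'$ has a dicolouring. Give $y$ the colour of $x'$, and give $x$ the other colour. Then no monochromatic dicycle contains $x$. One through $y$ would use $zy$ and some arc $yu$, and could be shortened using $zu$. So $D$ would be colourable.

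Hence $D'$ has a $3$-dicritical subdigraph $H$. It contains a new arc, so it contains $z$. Put $X'=X$ if $X$ is a cover of $H$, and $X'=X\cup\{z\}$ otherwise. Let $K$ be the subdigraph of $D-x$ obtained from $H$ by adding $y$ and $zy$ and replacing each new arc $zu$ by $yu$. By Claim~\ref{cl:gap},
\[
4\leq\rho(K)=\rho_{X'}(H)+7-3+2|X'\setminus X|.
\]
By ($\star$), this forces $X'\neq X$. So $z\notin X$, and $H$ has a digon $[z,u]$ in which $zu$ is new. This proves~(i). Moreover $\rho(K)=\rho_{X'}(H)+6\in\{4,5\}$, and $K$ is induced, since otherwise $\rho(V(K))\leq 2$.

\smallskip\noindent{\bf Case 1:} $\rho(K)=5$. Then $\rho_{X'}(H)=-1$, so $H$ is exceptional. We use Claim~\ref{cl:near} and Lemma~\ref{lem:exc}. If $H$ is a cycle, both arcs leaving $z$ are new, as $D$ has no near-cycle. If $H$ is a wheel, then $z$ is its centre, because $H-z$ lies in $D$. Since $z\in X'$, no neighbour of $z$ in $H$ is in $X$. None of them therefore forms a digon with $z$ in $D$, so all three arcs leaving $z$ are new. In both cases $K$ is a lock of $D$ with base $zy$, and $y$ is locked.

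\smallskip\noindent{\bf Case 2:} $\rho(K)=4$. By Claim~\ref{cl:gap}, $D-V(K)$ is a bidirected path. It contains the plain vertex $x$, so $K=D-x$ and $d(x)=4$. In $K$, every vertex of $H$ has in-degree at least $2$, and every vertex of $H-z$ has out-degree at least $2$. Hence $d^-(x')\geq 3$, and $d^+(w)\geq 3$ for each in-neighbour $w\neq z$ of $x$. So $x$ is solitary unless $zx$ is a chelou arc.

Suppose it is. Then the out-neighbours of $z$ are $x$ and $y$. Let $w$ be the other in-neighbour of $x$. Dicolour $D-\{x,y,z\}$, give $z$ the colour of $w$, and give $x$ and $y$ the other colour. Within their colour classes, $z$ has no out-neighbour, $x$ has no in-neighbour, and the only in-neighbour of $y$ is $x$. This is a dicolouring of $D$, a contradiction.
\end{proofclaim}

The next claim is the key step. Its proof contracts a lock while creating only one marked vertex, whereas the contraction in Claim~\ref{cl:gap} creates two.

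\begin{claim}\label{cl:lock}
Let $K$ be a lock of $D$ with interior $I$, and let $W=V\setminus V(K)$. For each class $I_j$ of a dicolouring of $D[I]$, there is an arc from $W$ to $I_j$ and an arc from $I_j$ to $W$. In particular, at least four arcs join $I$ and $W$, and $\partial(V(K))\geq 6$.
\end{claim}

\begin{proofclaim}
Let $zy$ be the base and $I_1,I_2$ the two classes. By symmetry and duality, it suffices to find an arc from $W$ to $I_2$. Suppose there is none. Form $D'$ by deleting $I_2$ and merging $I_1\cup\{y\}$ into a vertex $r$. As $I_1$ contains a terminal, $[r,z]$ is a digon. Put $R=V(K)$, $S=\{r,z\}$ and $X'=(X\setminus R)\cup\{r\}$. This is a cover of $D'$ because $z\notin X$.

Given a dicolouring of $D'$, give $I_1\cup\{y\}$ the colour of $r$ and give $I_2$ the colour of $z$. Both sets induce acyclic subdigraphs. Every arc entering $I_2$ comes from $I_1\cup\{y\}$, so no monochromatic dicycle meets $I_2$. Any other monochromatic dicycle would yield one in $D'$. Hence $D'$ is not colourable, and it has a $3$-dicritical subdigraph $H$, which must contain $r$. By~\eqref{eq:lift} and ($\star$),
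\[
\rho(H^*)\leq 4-\rho_{X'}(H[S]).
\]
If $z\in V(H)$, then $\rho_{X'}(H[S])\geq 6$, so $\rho(H^*)\leq -2$, which is impossible. Otherwise $\rho_{X'}(H[S])=5$, so $\rho(H^*)\leq -1$ and $H^*=D$. But then $d^+(z)=1$, a contradiction.

Finally, $y$ has in-degree $1$ and $z$ has out-degree $1$ in $K$. So there is also an arc from $W$ to $y$ and one from $z$ to $W$.
\end{proofclaim}

\subsection{Discharging}

Give each unmarked vertex $v$ the charge $7d(v)-42$, each marked vertex $v$ the charge $7d(v)-30$, and each arc the charge $4$. The arcs now pass all their charge to their ends.

\begin{itemize}
\item[(R1)] A digon gives $7$ to its unmarked end and $1$ to its marked end. If both ends are marked, it gives $4$ to each.
\item[(R2)] An arc with exactly one light end gives $4$ to that end. A heavy arc gives $2$ to each end.
\item[(R3)] A chelou arc with exactly one locked end gives $4$ to its other end. Any other chelou arc gives $2$ to each end.
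\end{itemize}

Let $w^*(v)$ be the final charge of $v$, and put $w^*(R)=\sum_{v\in R}w^*(v)$. The initial charges of the vertices and arcs of $D[R]$ add up to $7\partial(R)-6\rho(R)$. Therefore
\begin{equation}\label{eq:total}
w^*(R)\geq 7\partial(R)-6\rho(R)\qquad\text{and}\qquad w^*(V)=-6\rho(D)\leq 6.
\end{equation}

\begin{claim}\label{cl:charge}
Every vertex $v$ has $w^*(v)\geq 0$, except possibly a plain vertex of degree $4$ that is an end of the base of a lock of $D$ of type A. Such a vertex has $w^*(v)\geq -2$.
\end{claim}

\begin{proofclaim}
If $v$ is not plain, then (R1) alone gives
\begin{equation}\label{eq:digon}
w^*(v)\geq
\begin{cases}
21t(v)+7s(v)-42 & \text{if $v\notin X$,}\\
15t(v)+7s(v)-30 & \text{if $v\in X$.}
\end{cases}
\end{equation}
Both bounds are non-negative by Claim~\ref{cl:leaf}. A vertex of degree at least $6$ starts with non-negative charge. So let $v$ be plain of degree $4$ or $5$, with initial charge $-14$ or $-7$. By Claim~\ref{cl:chelou}~(ii) and its dual, if $v$ is not solitary, then every chelou arc at $v$ has its other end locked. Such an arc gives $v$ at least $2$, and gives it $4$ unless $v$ is locked for it too.

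\smallskip\noindent{\bf Case 1:} $v$ is locked for no chelou arc. Then $v$ receives $4$ from each arc of which it is a light end, except that a solitary vertex may receive only $2$ from its chelou arc. It thus receives at least $14$ if $d(v)=4$, and at least $8$ if $d(v)=5$.

\smallskip
In the other cases we may assume by duality that $v=y$ is locked for a chelou arc $xy$, by a lock $K$ with base $zy$. The arcs $xy$ and $zy$ together give $y$ at least $4$: either $y$ is solitary and $zy$ gives $4$, or each gives at least $2$.

\smallskip\noindent{\bf Case 2:} $K$ has type A. The two terminals are not plain. So each arc $yy_i$ gives $y$ the charge $4$ if $d(y)=4$, and $2$ if $d(y)=5$. Thus $w^*(y)\geq -2$ or $w^*(y)\geq 1$, respectively.

\smallskip\noindent{\bf Case 3:} $K$ has type B. Then $d(y)=5$, and the out-neighbours of $y$ are the three terminals. Either some terminal lies in a digon, or the interior consists of the three terminals, and then one of them has in-degree at least $3$ by Claim~\ref{cl:lock}. In both cases some arc $yy_i$ is heavy and gives $2$ to $y$. The arc $xy$ gives at least $2$. So $w^*(y)\geq 1$ if $zy$ gives $4$.

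If it does not, then $zy$ is chelou and $y$ is locked for it, so $xy$ is the base of a lock. Then at least two out-neighbours of $y$ are in-neighbours of $x$. Since $x\notin V(K)$, we get $\rho(V(K)\cup\{x\})\leq 5+7-9=3$, and hence $V=V(K)\cup\{x\}$. Now Claim~\ref{cl:lock} gives $d(x)\geq 6$, although $x$ is a light end of $xy$, a contradiction.
\end{proofclaim}

\begin{claim}\label{cl:nolock}
There is no lock of $D$.
\end{claim}

\begin{proofclaim}
Let $\mathcal T$ be the set of components of $B(D)$ that contain the interior of a lock of $D$ of type A. We regard these trees also as vertex sets. For a set $U$, put $s(U)=\sum_{v\in U}s(v)$ and $\delta(U)=|U|-2|X\cap U|$. Let $T\in\mathcal T$. Adding the initial charges of its vertices and of its $|T|-1$ digons gives
\[
w^*(T)\geq 7s(T)-6\delta(T)-36.
\]

Let $I\subseteq T$ be the interior of a lock of type A, and let $\ell$ be the number of leaves of $T$ outside $I$. The set $T\setminus I$ can be partitioned into $\ell$ paths, each ending at one of these leaves. As $X$ is a cover, each of these paths has $\delta\leq 1$, while the odd path $I$ has $\delta\leq 0$. So $\delta(T)\leq\ell$.

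Four simple arcs join $I$ to the ends of the base. By Claim~\ref{cl:lock}, at least four more arcs have exactly one end in $I$. At most $2\ell$ of them lie in digons, since each such digon leads to a different leaf of $T$. Each of the $\ell$ leaves has three or more simple arcs, by Claim~\ref{cl:leaf}. Hence $s(T)\geq 4+(4-2\ell)+3\ell=8+\ell$, and
\[
w^*(T)-s(T)\geq 6\bigl(s(T)-\delta(T)-6\bigr)\geq 12.
\]

By Claim~\ref{cl:charge}, a vertex of negative final charge is plain, has charge at least $-2$, and is joined by two simple arcs to a member of $\mathcal T$. So the negative charges add up to at least $-\sum_{T\in\mathcal T}s(T)$, and $w^*(V)\geq 12|\mathcal T|$. By~\eqref{eq:total}, $\mathcal T$ is empty.

It follows that no final charge is negative. If $K$ were a lock of $D$, then~\eqref{eq:total} and Claim~\ref{cl:lock} would give $6\geq w^*(V(K))\geq 7\cdot 6-6\cdot 5=12$.
\end{proofclaim}

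\subsection{Dicolouring}

For $i=4,5$, let $V_i$ be the set of plain vertices of degree $i$, and put $Z=V\setminus(X\cup V_4\cup V_5)$. By Claims~\ref{cl:chelou} and~\ref{cl:nolock}, both ends of every chelou arc are solitary. So the chelou arcs form a matching on $V_4$.

Let $h$ be the number of heavy arcs, $g$ the number of vertices of $V_4$ on no chelou arc, and $c$ the number of digons with two marked ends. Leaving aside the charge of heavy arcs, a vertex of $V_5$ ends with $1$, and a vertex of $V_4$ ends with $2$ if it is counted by $g$ and with $0$ otherwise. The bounds~\eqref{eq:digon} do not count heavy arcs either, and they omit $6$ units for each digon counted by $c$. Hence
\begin{equation}\label{eq:end}
6\ \geq\ w^*(V)\ \geq\ 4h+|V_5|+2g+6c+\sum_{v\in X}\bigl(15t(v)+7s(v)-30\bigr),
\end{equation}
where every term is non-negative.

\begin{claim}\label{cl:marked}
All neighbours of a marked vertex lie in $Z$.
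\end{claim}

\begin{proofclaim}
Suppose first that $h=|V_5|=g=0$. As $B(D)$ is a forest, $D$ has a simple arc by Lemma~\ref{lem:basic}~(i). This arc has a light end, which lies in $V_4$ and therefore on a chelou arc. So there is a chelou arc $xy$. Take the dicycle $(z,y,u,z)$ given by Claim~\ref{cl:chelou}~(i). Since $y$ is solitary, neither $zy$ nor $yu$ is chelou, so $z,u\notin V_4$. Then $uz$ is heavy, a contradiction.

Thus $4h+|V_5|+2g>0$, and every other term in~\eqref{eq:end} is less than $6$. So $c=0$. For $v\in X$, the term $15t(v)+7s(v)-30$ is at least $6$ unless $t(v)=2$ and $s(v)=0$, by Claim~\ref{cl:leaf}. Hence every neighbour of $v$ is unmarked and lies in a digon.
\end{proofclaim}

We have $V_5\neq V$, since otherwise $\rho(D)=-n(D)/2<-1$. So $D[V_5]$ is colourable. Choose a dicolouring of it with classes $F_1,F_2$, with $F_2$ as small as possible. We show that
\[
X\cup V_4\cup F_1\qquad\text{and}\qquad Z\cup F_2
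\]
both induce acyclic subdigraphs. In each case we count the light ends of the arcs of a dicycle $C$. A vertex of $V_4$ on $C$ contributes two, a vertex of $V_5$ contributes one, and any other vertex contributes none.

Suppose $C$ lies in the first set. It avoids $X$ by Claim~\ref{cl:marked}. If $j$ of its vertices are in $V_4$, then its arcs have $n(C)+j$ light ends. At most $j/2$ of these arcs are chelou, so $n(C)+j\leq n(C)+j/2$. Thus $j=0$ and $C$ lies in $F_1$, which is impossible.

Suppose $C$ lies in the second set. It avoids $X$ and $V_4$, so its arcs are simple and none is chelou. They have $|V(C)\cap F_2|$ light ends, so exactly $|V(C)\cap Z|$ of them are heavy. This number is positive because $D[F_2]$ is acyclic. By~\eqref{eq:end}, we get $h=1$ and $|V_5|\leq 2$. Then $D[V_5]$ is acyclic, so $F_2=\emptyset$. But now all arcs of $C$ are heavy, contradicting $h=1$.

So $D$ is colourable. This contradiction proves Theorem~\ref{thm:cover}. \qed

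\section{Conclusion and further research}

Bang-Jensen, Bellitto, Schweser and Stiebitz~\cite{BBSS} conjectured that every $3$-dicritical oriented graph $D$ has at least $\frac52 n(D)$ arcs. To our knowledge this is still open, and our proof does not improve the coefficient $\frac73$.

The argument has no slack in two places. The potentials $4$ and $5$ in Claim~\ref{cl:chelou} are the two lowest values that Claim~\ref{cl:gap} allows, and a solitary vertex can end with charge exactly $0$. Both come from arcs $xy$ with $d^+(x)=d^-(y)=2$. If a $3$-dicritical oriented graph has no such arc, then
\[
2n(D)=\sum_{xy\in A(D)}\left(\frac1{d^+(x)}+\frac1{d^-(y)}\right)\leq\frac56\,m(D),
\]
so $m(D)\geq\frac{12}{5}n(D)$. Better control of these arcs is therefore a natural next step.

Covers also suggest a form of the conjecture that may be better suited to induction. Does every $3$-dicritical digraph $D$ with a cover $X$ satisfy $2m(D)\geq 5n(D)-2|X|$? Odd $3$-wheels with a minimum cover attain equality.

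\end{document}
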